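# The stability boundary of vortex lines in the three-dimensional complex Ginzburg-Landau equation: the nonlinear Schrödinger limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** The linear stability of a straight vortex line in the three-dimensional complex Ginzburg-Landau equation is analysed rigorously for large dispersion coefficients $b>c$. It is proved that the boundary of the three-dimensional instability is asymptotically a straight line, $b/c\to C_*$. Below it, every azimuthal harmonic is stable at every axial wavenumber. Above it, a mode bound to the core grows. The constant $C_*$ is expressed through the ratio of gain to damping of the bound modes of a Gross-Pitaevskii vortex. The instability sets in at finite wavelength and frequency, while the planar spiral is still stable.

## I. INTRODUCTION

An extended medium close to a supercritical Hopf bifurcation is described by the complex Ginzburg-Landau equation (CGLE)

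$$\partial_tA=A-(1+ic)|A|^2A+(1+ib)\Delta A \tag{1}$$

(see the review [1]). In three dimensions its spiral waves extend to vortex lines, and the first question about such a line is whether it stays straight.

Gabbay, Ott and Guzdar [2] found that a weakly curved line has positive tension. Aranson and Bishop [3], and Aranson, Bishop and Kramer [4], discovered that it is nevertheless unstable at large $b$. They traced the effect to the inertia of the core, which also destabilizes planar spirals [5]. In Ref. [4] the boundary of the instability was computed by shooting, for the first azimuthal harmonic. That paper also treats the nonlinear Schrödinger limit by formal matching for $b\gg c\gg1$, a range that does not reach the boundary. Later work extended the numerics to twisted lines [6,7].

Rigorous results concern the existence of spirals at small twist [8,9], the general spectral theory of spirals [10], and the Gross-Pitaevskii (GP) vortex [11,12]. We know of no published analytic determination of the boundary, and no published proof that the line is stable below it.

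In this article we determine the boundary for $c\to\infty$ and prove both of its sides. In this limit the CGLE is a weakly perturbed GP equation. The GP vortex carries Kelvin waves [13] and further bound waves [14], which the perturbation both damps and pumps. Balancing such effects against the symplectic norm of a mode is a standard idea [15]. The main difficulty is to exclude slow modes, whose lengths range up to the exponentially large screening length of the spiral. For this we use a weight suggested by the Cole-Hopf treatment of the outer phase [16], and the Galilean mode of Ref. [5].

The article is organized as follows. Section II formulates the problem and the result. Section III excludes slow instabilities. Section IV treats finite frequencies and completes the proof, and Sec. V contains concluding remarks. The appendices give estimates for the spiral and two properties of the GP modes.

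## II. STRAIGHT VORTEX LINE IN THE HIGH-DISPERSION LIMIT

### A. The linear problem

We put

$$\epsilon=\frac1b,\qquad \delta=\frac{b-c}{1+bc},\qquad \frac\delta\epsilon=\frac{b/c-1}{1+1/bc}. \tag{2}$$

Both $\epsilon$ and $\delta$ vanish as $b>c\to\infty$. In the rotating frame of the spiral, after rescaling amplitude, space and time by positive factors, Eq. (1) becomes

$$(\epsilon-i)\partial_tu=\Delta u+(1-i\Omega)u-(1-i\delta)|u|^2u,\qquad \Omega=\delta(1-k_0^2). \tag{3}$$

The straight line is $U=F(r)e^{i[\theta+\psi(r)]}$, with $\psi(0)=0$. Writing $\rho=F^2$, $v=\psi'$, $p=F'/F$ and $m=1-k_0^2-\rho$, we have

$$F''+F'/r=F(v^2+r^{-2}-k_0^2-m),\qquad (r\rho v)'=\delta r\rho m. \tag{4}$$

We use the following theorem of Ref. [9]. For small $\delta$, Eqs. (4) have a solution with $F(0)=v(0)=0$ and $F$ positive and increasing. At infinity $m\to0$ and $v\to k_0$, where

$$\kappa\equiv\delta k_0=\text{const}\cdot e^{-\pi/2\delta}\,[1+o(1)].$$

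For $\delta=0$ one has the GP vortex $F_0$. It satisfies $1-F_0^2=O(r^{-2})$, $F_0'=O(r^{-3})$ and $\int(1-F_0^2)^2r\,dr=1$ [17].

Below, $o(1)$ refers to sequences with $\epsilon,\delta\to0$, and we pass to subsequences freely. Constants in $\lesssim$ are independent of all parameters, except for a bound on $\delta/\epsilon$ when one is assumed. Appendix A shows that

$$0\le v\lesssim\delta\min(r,1),\qquad 0\le F_0-F\lesssim\delta^2. \tag{5}$$

Set $u=U(1+a+i\phi)$ and take $Y=(a,\phi)\propto e^{in\theta+ikz+\lambda t}$ with $k\ge0$. Linearization gives

$$-\mathsf Da+2\rho a+T\phi+sa+\lambda\phi=0,\qquad -\mathsf D\phi-2\delta\rho a-Ta+s\phi-\lambda a=0, \tag{6}$$

where

$$\mathsf D=(r\rho)^{-1}\partial_r\,r\rho\,\partial_r-n^2/r^2,\qquad T=2v\partial_r+2in/r^2,\qquad s=k^2+\epsilon\lambda .$$

Sobolev norms of $Y$ mean those of the planar functions $F(a\pm i\phi)e^{i(n\pm1)\theta}$. A solution is *regular* if it is $H^1$ near the axis. It is a *mode* if it is nonzero and in $H^1(\mathbb R^2)$. Complex conjugation maps $(n,\lambda)$ to $(-n,\bar\lambda)$.

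The emitted waves are stable. For a radial wavenumber $q$ and $q_\perp^2=q^2+k^2$, their dispersion relation is

$$(q_\perp^2+\epsilon\lambda)(q_\perp^2+\epsilon\lambda+2-2k_0^2)+(\lambda+2ik_0q)(\lambda+2ik_0q+2\Omega)=0 .$$

Write it as $(1+\epsilon^2)\lambda^2+(\alpha_1+i\beta_1)\lambda+\alpha_2+i\beta_2=0$. Then $\alpha_1>2\Omega$, $\alpha_2\ge q_\perp^2$, $\beta_1\beta_2\ge0$ and $\beta_2=4\Omega k_0q$. The Hurwitz condition $\alpha_1^2\alpha_2+\alpha_1\beta_1\beta_2>(1+\epsilon^2)\beta_2^2$ therefore holds for $q_\perp\ne0$, since $k_0$ is small. So for each $n$ and $k$, problem (6) is Fredholm of index zero in $\mathrm{Re}\,\lambda>0$, and any spectrum there consists of modes.

### B. Core modes and the stability boundary

We write

$$\langle f\rangle=\int_0^\infty f\rho r\,dr,\qquad j=2\,\mathrm{Im}(\phi\bar a),\qquad N=\langle|a|^2+|\phi|^2\rangle,\qquad J=\langle j\rangle .$$

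For $\epsilon=\delta=0$, the substitution $\lambda=i\omega$, $\phi=i\beta$ turns Eqs. (6) into the real system

$$-\mathsf Da+(2\rho+k^2)a=(\omega+2n/r^2)\beta,\qquad -\mathsf D\beta+k^2\beta=(\omega+2n/r^2)a. \tag{7}$$

We call its modes with $\omega>0$ *core modes*, and define

$$G=\langle(1-2F_0^2)j\rangle,\qquad R_*=\sup_{\text{core modes}}\frac{G}{\omega N},\qquad C_*=1+\frac1{R_*}. \tag{8}$$

**Theorem.** *One has $0<R_*<\infty$. For all $\gamma>0$ and $M>1$ there is $c_0$ such that the following holds for $c\ge c_0$.*

*(i) If $c<b\le(C_*-\gamma)c$, there is no spectrum in $\mathrm{Re}\,\lambda>0$, for any $n$ and $k$.*

*(ii) If $b\ge(C_*+\gamma)c$, there is a mode with $\mathrm{Re}\,\lambda>0$.*

*(iii) If $c<b\le Mc$, then $k$ and $|\mathrm{Im}\,\lambda|$ of every growing mode lie in a compact subset of $(0,\infty)$ that depends only on $M$.*

### C. Balance of gain and damping

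Pairing Eqs. (6) with $(\bar a,\bar\phi)$ gives $Q+sN+i\lambda J+e=0$, where

$$Q=\big\langle|a'|^2+|\phi'|^2+n^2r^{-2}(|a|^2+|\phi|^2)+2\rho|a|^2-2nr^{-2}j\big\rangle,$$

$$e=\big\langle2v(\phi'\bar a-a'\bar\phi)-2\delta\rho a\bar\phi\big\rangle .$$

For $\delta=0$, $Q$ is the second variation of the vortex energy. It is nonnegative, and for $n\neq0$ it vanishes at finite energy only on translations [11].

In general, by (5), $Q$ differs from this form by $O(\delta^2N)$, and $Q+N$ is equivalent to the squared $H^1$ norm. Also $|e|\lesssim\delta(Q+N)$. By (4),

$$\mathrm{Im}\,e=\langle vj'+\delta\rho j\rangle=\Omega J-2\delta\langle mj\rangle .$$

With $\omega=\mathrm{Im}\,\lambda$, the real and imaginary parts of the pairing read

$$Q+(k^2+\epsilon\,\mathrm{Re}\,\lambda)N+\mathrm{Re}\,e=\omega J,\qquad (\mathrm{Re}\,\lambda+\Omega)J+\epsilon\omega N=2\delta\langle mj\rangle. \tag{9}$$

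Multiplying the pairing by $\bar\lambda$ and taking the real part gives

$$\mathrm{Re}\,\lambda\,(Q+k^2N+\mathrm{Re}\,e)+\epsilon|\lambda|^2N=-\omega\,\mathrm{Im}\,e=O(\delta|\lambda|N). \tag{10}$$

Every growing mode therefore obeys

$$|\lambda|\lesssim\delta/\epsilon,\qquad Q+k^2N\lesssim(|\lambda|+\delta)N. \tag{11}$$

## III. ABSENCE OF SLOW INSTABILITIES

In this section we prove the following statement.

**(S)** *For every $M$ there is $\lambda_0>0$ such that, for small $\epsilon$ and $0<\delta\le M\epsilon$, no mode has $\mathrm{Re}\,\lambda>0$ and $|\lambda|\le\lambda_0$.*

Suppose there is a sequence of growing modes with $\lambda\to0$. By (11), also $k\to0$.

### A. A weighted balance

Introduce

$$w=e^{-2\delta\psi},\qquad \mu=r\rho w,\qquad \|f\|^2=\int|f|^2\mu\,dr,\qquad \sigma=1+\delta^2,$$

$$h=m-2v^2,\qquad \eta_0=v+\delta p+i/r,\qquad g=(\kappa+1/r)\min(1+\ln r,1/\delta).$$

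Then $(\mu v)'=\delta\mu h$. Appendix A proves that for $r\ge1$

$$v+|\eta_0|\lesssim g,\qquad m+p+|p'|+|\eta_0'|\lesssim g^2,\qquad |h|\lesssim\kappa+1/r, \tag{12}$$

$$r\mu\eta_0^2=-He^{-2i\xi},\qquad w\lesssim H\lesssim e^{-c_1\kappa r}, \tag{13}$$

with $H>0$, $\xi$ real and a constant $c_1>0$. For $1\le r\le1/\kappa$ one has $H\gtrsim1$ and $\xi=\delta\ln r+o(1)$. Moreover $H\to1$ when $r\to\infty$ and $\kappa r\to0$. Finally,

$$\int_1^{1/\kappa}\frac{dr}\mu\lesssim\delta^{-2},\qquad \|1\|\gtrsim\frac\delta\kappa,\qquad -\frac{\mu'}\mu\gtrsim\kappa\quad\text{for large }\kappa r. \tag{14}$$

Integrating $\mu'|f|^2$ by parts, the last bound gives

$$\kappa\|f\|_{r>1}\lesssim\|f'\|_{r>1}+\|f/r\|_{r>1},\qquad \kappa\|f-f(1/\kappa)\|_{r>1/\kappa}\lesssim\|f'\|. \tag{15}$$

For $n\ne0$ we use the energy norm

$$[Y]^2=\|Y\|^2_{H^1(r<2)}+\big\||a|+|a'|+|\phi'|+|n|(|a|+|\phi|)/r\big\|^2_{r>2}.$$

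Let $\chi$ be a smooth cutoff, equal to $0$ for $r<1$ and to $1$ for $r>2$. For a test pair $(\tilde a,\tilde\phi)$, multiply Eqs. (6) by the conjugates of $\tilde a+\delta\chi\tilde\phi$ and $\tilde\phi+\delta\chi\tilde a$, and integrate against $\mu\,dr$. The result is an identity between sesquilinear forms,

$$\mathcal B+k^2\mathcal N+\lambda(\mathcal D+i\mathcal J)=0. \tag{16}$$

On the diagonal,

$$\mathcal N=\int\mu\,[|a|^2+|\phi|^2+2\delta\chi\,\mathrm{Re}(a\bar\phi)],\qquad \mathcal J=\int\mu j,$$

$$\mathcal D=\epsilon\mathcal N+\delta\int\mu\chi(|\phi|^2-|a|^2).$$

The part of $\mathcal B$ from $r<2$ equals that of $Q$ up to $O(\delta)[Y]^2$. For $r>2$, integrate the term $va'\bar\phi$ by parts. The integrand of $\mathcal B$ is then that of $Q$, plus the real terms

$$2\delta\,\mathrm{Re}(a'\bar\phi'+n^2r^{-2}a\bar\phi)-2\delta^2\rho|a|^2+4v\,\mathrm{Re}(\phi'\bar a),$$

plus

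$$2in\delta r^{-2}(|\phi|^2-|a|^2)+2\sigma\delta h\,a\bar\phi-4\delta v\,a'\bar a+2\delta^2v(a\bar\phi'-\phi'\bar a). \tag{17}$$

By (5), (12) and (15), $\mathcal B$ is bounded in the energy norm, and its anti-Hermitian part is $O(\delta)$.

We claim that $\mathrm{Re}\,\mathcal B(Y,Y)\gtrsim[Y]^2$ in each of three cases:

- $Y$ is supported in $r\ge r_0$, with $r_0$ a large constant.
- $|n|\ge2$.
- $n=1$ and $l(Y)\equiv\int_0^1(a-i\phi)\rho r\,dr=0$.

The first case, and the case $|n|\ge3$, follow pointwise from the integrand of $Q$. Otherwise, suppose $[Y]=1$ and $\mathrm{Re}\,\mathcal B\le o(1)$. A local weak limit has $Q\le0$, so it vanishes by [11], because $l$ is nonzero on the translation mode. The lower-order terms in $r<r_0$ then tend to zero by compactness, and the remaining terms are coercive. This is a contradiction.

For real $f$ supported in $r\ge r_0$, the first case and the product rule give

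$$[fY]^2\lesssim|\mathcal B(Y,f^2Y)|+\|f'Y\|^2. \tag{18}$$

Multiplying the diagonal of (16) by $\bar\lambda$ and taking the real part gives

$$\mathrm{Re}\,\lambda\,(\mathrm{Re}\,\mathcal B+k^2\mathcal N)+\omega\,\mathrm{Im}\,\mathcal B+|\lambda|^2\mathcal D=0. \tag{19}$$

Here $\mathcal D\ge\epsilon\|Y\|^2/2-\delta\|a\|^2$. Hence, whenever $\mathrm{Re}\,\mathcal B\ge-C\delta[Y]^2$,

$$|\lambda|\,\|Y\|^2\lesssim[Y]^2. \tag{20}$$

If $\mathcal B$ is coercive on $Y$, the real part of (16) gives $[Y]\lesssim|\lambda|\|Y\|$, since $|\mathcal J|\lesssim[Y]\|Y\|$. This contradicts (20) for small $\lambda$. The harmonics $|n|\ge2$ are thus excluded.

For the remaining harmonics we use $\eta=\phi+\delta a$ and $P=k^2+(\epsilon+\delta)\lambda$. Equations (6) become

$$-\frac{(\mu\eta')'}{\mu}+\Big(\frac{n^2+2in\delta}{r^2}+P\Big)\eta=\sigma(T+\lambda)a, \tag{21}$$

$$-(\mathsf D+\delta T)a+(2\rho+s-\delta\lambda)a=-(T+\lambda)\eta. \tag{22}$$

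### B. Axisymmetric perturbations

Let $n=0$. Pairing (22) with $\bar a\mu$ gives

$$\|a\|+\|a'\|\lesssim\delta\|\eta'\|+|\lambda|\|\eta\|. \tag{23}$$

*Case $|\lambda|\ge\delta^{3/2}$.* Pair (21) with $\bar\eta\mu$ and (22) with $\sigma\bar a\mu$, and add. This gives an identity of the form (16), with

$$\mathcal N=\|\eta\|^2+\sigma\|a\|^2,\qquad \mathcal D=\epsilon\mathcal N+\delta(\|\eta\|^2-\sigma\|a\|^2),\qquad \mathcal B=\mathcal B_0+e_0 .$$

The part $\mathcal B_0$ is real and comparable to $E=\|\eta'\|^2+\|a'\|^2+\|a\|^2$. The remainder satisfies $|e_0|\lesssim\delta E+\delta\|a\|\|h\eta\|$.

Outside a large disc $h$ is uniformly small. Poincaré's inequality on a still larger disc therefore gives $\|h\eta\|\le\gamma\|\eta\|+C_\gamma\|\eta'\|$ for any $\gamma>0$. With (23),

$$|e_0|\lesssim C_\gamma\delta E+(\gamma\delta|\lambda|+\delta^3)\mathcal N .$$

The real part of (16) now yields $E\lesssim(|\lambda|^2+\delta|\lambda|)\mathcal N$. Then (19) yields $\epsilon\lesssim\delta[\gamma+o(1)]$, which is false for small $\gamma$.

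*Case $|\lambda|<\delta^{3/2}$.* Write $\eta=\eta_m+\tilde\eta$, where $\eta_m$ is the mean with weight $\mu$. By (14), $\eta$ varies by $O(\|\eta'\|/\delta)$ on $[1,1/\kappa]$. With (15), this gives $|\eta_m-\eta(1)|\lesssim\|\eta'\|/\delta$. Since $\|h\|\lesssim1$, and $|h|\lesssim k_0^2\ll\kappa$ for $r>1/\kappa$, we get $\delta\|h\tilde\eta\|\lesssim\|\eta'\|$.

Pair (21) with the conjugate of $\tilde\eta$ and integrate $va'$ by parts. As $\mathrm{Re}\,P>0$,

$$\|\eta'\|^2+|P|\|\tilde\eta\|^2\lesssim\|a\|\,(\|\eta'\|+|\lambda|\|\eta\|).$$

By (23), the left side is then $O(|\lambda|^2\|\eta\|^2)$. Since $|P|\ge\delta|\lambda|$, it follows that $\|\tilde\eta\|=o(\|\eta\|)$ and $\|a\|\lesssim|\lambda|\|\eta\|$.

Integration of (21) gives

$$P\eta_m\|1\|^2=\sigma\int\mu(\lambda-2\delta h)a .$$

Therefore $\delta\lesssim|\lambda|+\delta/\|1\|$, which is false.

### C. Bending perturbations

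By conjugation it remains to treat $n=1$. The translation mode $Y_0=(a_0,\phi_0)=(p,\,v+i/r)$ satisfies $\mathcal B(Y_0,\cdot)=0$, and its $\eta$ component is $\eta_0$. From (13) and (18), $[Y_0]\lesssim1$ and $[Y_0]_{r>r'}\lesssim1/r'$. Put

$$\nu=|\lambda|+k^2,\qquad R=\min(\nu^{-1/2},1/\kappa),\qquad \Lambda=\ln R\to\infty .$$

**1. Energy bound.** If $l(Y)=0$, the coercive argument above applies. So we may normalize $Y=Y_0+Z$ with $l(Z)=0$. The anti-Hermitian part of $\mathcal B$ being $O(\delta)$, we have $|\mathcal B(Z,Y_0)|\lesssim\delta[Z]$, and (20) holds. We claim that

$$[Z]\lesssim\nu R. \tag{24}$$

Suppose first that $R=\nu^{-1/2}$. Cut $Y_0$ off between $R$ and $2R$, write $Y=\chi_RY_0+Z_1$, and test (16) with $Z_1$. The terms containing $Y_0$ are bounded by

$$(1/R+\nu R+\nu\sqrt\Lambda)[Z_1]\lesssim\sqrt\nu\,[Z_1].$$

By (20),

$$|\lambda\mathcal J(Z_1,Z_1)|\lesssim|\lambda|[Z_1]\|Z_1\|\lesssim\sqrt{|\lambda|}\,[Z_1](1+[Z_1]).$$

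Coercivity gives $[Z_1]\lesssim\sqrt\nu$, and (24) follows.

If $R=1/\kappa$, test with $Z$ itself. The terms containing $Y_0$ are $O(\nu R[Z])$, and (15) gives $|\lambda\mathcal J(Z,Z)|\lesssim\kappa[Z]^2$. Again (24) follows.

**2. The flux.** Define

$$y=\mu\,[\eta'\eta_0-\eta\eta_0'+2\sigma v(a\eta_0-\eta a_0)].$$

Equation (21), applied to $Y$ and to $Y_0$, gives exactly

$$y'=\mu(P\eta-\sigma\lambda a)\eta_0+\mathcal E, \tag{25}$$

$$\mathcal E=\sigma\mu\,[(2\delta h-2i/r^2)(a\eta_0-\eta a_0)+2v(a\eta_0'-\eta'a_0)].$$

Both $y$ and $\mathcal E$ vanish on $Y_0$, so they depend on $Z$ only. Let

$$d_Z=|a_Z|+|a_Z'|+|\phi_Z'|+|\phi_Z|/r,\qquad K=\|r^{-3/2}d_Z\|_{r>2}.$$

By (12) and (13), $|\mathcal E|\lesssim\mu g^3(1+rg)d_Z$ and $\sqrt w\,g^3(1+rg)\lesssim r^{-11/4}$. The Cauchy-Schwarz inequality gives

$$\int_r^\infty|\mathcal E|\lesssim\int_r^\infty\mu g^3(1+rg)d_Z\lesssim r^{-1/4}K. \tag{26}$$

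We also have

$$\int_1^r\mu|\eta_Z\eta_0|\lesssim r[Z]\lesssim r/R,\qquad \int_{r_1}^r\mu|a\eta_0|\lesssim r_1^{-1/4}+[Z]\sqrt{\ln r}.$$

So for fixed $L$ and $r_0\le r_1\le r\le2LR$,

$$y(r)=y(r_1)+P\int_{r_1}^r\mu\eta_0^2+O(|P|r/R)+O\big(r_1^{-1/4}(K+\nu)\big)+o(\nu). \tag{27}$$

**3. Bound near the core.** We show that

$$K+K_0\lesssim\nu,\qquad K_0=[Z]_{r<2r_1}, \tag{28}$$

for a large fixed $r_1$. With $\zeta=\eta/\eta_0$,

$$\mu\eta_0^2\zeta'=y-2\sigma v\mu(a_Z\eta_0-\eta_Za_0). \tag{29}$$

On $[r_1,R]$ we have $|\mu\eta_0^2|\asymp1/r$. The last term of (29) has norm $o(K)$ in $L^2(r^{-2}dr)$, by (5) and (12). Hardy's inequality and (27) then give, on this interval,

$$\|r^{-5/2}\eta_Z\|^2\asymp\int\frac{|\zeta-1|^2}{r^6}dr\lesssim C(r_1)(K_0+\nu)^2+\Big[\frac1{r_1}+o(1)\Big]K^2 .$$

Apply (18) to $Z$, with $f=r^{-3/2}$ on $[2r_1,R/2]$ and $f$ supported in $[r_1,R]$. By (16) and (24),

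$$|\mathcal B(Z,f^2Z)|\lesssim\nu\|rfY\|[fZ]\lesssim\nu[fZ].$$

The region $r>R/2$ contributes $O(\nu)$ to $K$, by (24). Thus $K^2$ obeys the same bound as $\|r^{-5/2}\eta_Z\|^2$. Taking $r_1$ large gives $K\lesssim K_0+\nu$.

Suppose $K_0/\nu\to\infty$. By elliptic regularity, $Z/K_0$ converges locally to a nonzero regular solution of (7) with $\omega=k=0$. The limit has $l=0$ and finite $K$.

The regular solutions form a plane. It contains $Y_0$ and the solution that starts as $a=-\beta=r$. For $(a,-\beta)$, system (7) has positive coefficients. This second solution therefore increases, and the term $2\rho a$ makes it grow exponentially. So the limit is a multiple of $Y_0$ with $l=0$, which is impossible. This proves (28).

**4. Dispersion relation.** Suppose first that $k^2=o(|\lambda|)$. The same uniqueness argument shows that, locally,

$$Z/\lambda\to(0,-r/2)+\text{const}\cdot Y_0. \tag{30}$$

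Here $(0,-r/2)$ is the Galilean mode, which solves the limiting inhomogeneous equations. It gives $y(r_1)/\lambda\to-iF_0^2(r_1)$. If instead $k^2\gtrsim|\lambda|$, both $y(r_1)$ and $\lambda$ are $o(k^2\Lambda)$.

Let $r_1$ and $L$ tend to infinity slowly, and put $\Sigma=|\lambda|+|P|\Lambda$. In both cases (13) and (27) give

$$y(r)=-i\lambda-P\int_0^{\ln r}e^{-2i\delta t}dt+o(\Sigma),\qquad r_1\le r\le2LR. \tag{31}$$

The mean of $|y|$ over $[LR,2LR]$ is $O([Z]/LR)=O(\nu/L)$, by Cauchy-Schwarz and the tail bound for $Y_0$. Therefore

$$i\lambda+Pe^{-i\delta\Lambda}\frac{\sin\delta\Lambda}{\delta}=o(\Sigma). \tag{32}$$

Let $\Theta=\epsilon+i\delta\cot\delta\Lambda$. Since $\delta\Lambda\le\pi/2+o(1)$ and $\delta\lesssim\epsilon$, we have $|\Theta|\gtrsim\epsilon+1/\Lambda$. Dividing (32) by the coefficient of $P$ gives

$$\lambda\Theta=-k^2[1+o(1)].$$

This is compatible with $\mathrm{Re}\,\lambda>0$ only if $\epsilon=o(|\Theta|)$. In that case $\delta\Lambda\to0$, $\epsilon\Lambda\to0$, and

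$$\lambda=ik^2\Lambda\,[1+o(1)],\qquad \nu\sim\omega,\qquad y=\omega\,[1-\ln r/\Lambda+o(1)]\quad\text{on }[r_1,R]. \tag{33}$$

**5. The remaining case.** We have $\mathcal B(Y,Y)=\mathcal B(Z,Z)+\mathcal B(Z,Y_0)$. The first term has nonnegative real part, and its imaginary part is $O(\delta\omega)$.

Since $\mathcal B(Y_0,Z)=0$, the second term comes only from (17) and from the core. All its contributions except one are $O(\delta\omega)$, by (26) and (28). Thus

$$\mathcal B(Z,Y_0)=4i\delta\int_2^\infty H\,(\zeta-1)\,r^{-3}dr+O(\delta\omega).$$

The regions $r>R$ and $r<r_1$ contribute $o(\omega\Lambda)$ to this integral. In between, (29) and (33) give

$$\zeta-1=-\tfrac12\omega r^2[1-\ln r/\Lambda+o(1)].$$

This holds up to the initial value at $r_1$ and the last term of (29), which again contribute $o(\omega\Lambda)$. Hence

$$\mathcal B(Z,Y_0)=-i\delta\omega\Lambda\,[1+o(1)].$$

Next, $\|\phi_Z\|_{r<R}\lesssim R[Z]\lesssim1$, so $\|\phi\|^2\ge\Lambda[1-o(1)]$. It follows that $k^2\mathcal N\gtrsim\omega$ and $\mathcal D\ge(\epsilon+\delta)\Lambda[1-o(1)]$.

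The first term of (19) is therefore positive. The other two terms then require $\epsilon+\delta\le\delta[1+o(1)]$. This contradicts $\delta\le M\epsilon$, and (S) is proved.

## IV. LOCATION OF THE BOUNDARY

### A. The stable side

Consider a sequence of growing modes with $\delta\le M\epsilon$, $N=1$ and $\omega\ge0$. By (S), $|\lambda|\ge\lambda_0$. By (11), the quantities $\lambda$, $k$, $Q$ and $\epsilon/\delta$ are bounded. Let $\tau=\lim\epsilon/\delta$.

The sum $Q+k^2$ stays away from zero. Otherwise Eqs. (6), with the Cauchy-Schwarz inequality for the nonnegative GP form, would give $\lambda Y\to0$ in $H^{-1}$. This is impossible for a normalized sequence bounded in $H^1$.

Equations (9) and (10) now show that $\mathrm{Re}\,\lambda\to0$, that $\omega$ has a positive limit, and that $\omega J=Q+k^2+o(1)$. The second of Eqs. (9) gives

$$J+\tau\omega\le2\langle mj\rangle+o(1). \tag{34}$$

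Since $m$ is uniformly small at large $r$, the right side converges to its value on the weak limit $Y_\infty$. Hence $Y_\infty\neq0$. In particular $n$ stays bounded, and $Y_\infty$ is a core mode.

The forms $N$ and $Q+k^2N$ are weakly lower semicontinuous. Thus $N(Y_\infty)\le1$ and $J(Y_\infty)\le\liminf J$. For a core mode $G=2\langle mj\rangle-J$, so (34) gives

$$G(Y_\infty)\ge\tau\omega N(Y_\infty),\qquad\text{and therefore}\quad\tau\le R_*. \tag{35}$$

### B. The unstable side

Let $Y_*$ be a core mode and suppose $\epsilon/\delta\to\tau<G/\omega N$. By Appendix B, $Y_*$ is simple and has $k>0$. We show that Eqs. (6), with the same $n$ and $k$, have an eigenvalue

$$\lambda=i\omega+\delta\,[z_*+o(1)],\qquad z_*=\frac{G-\tau\omega N}{J}>0. \tag{36}$$

The argument does not require $\omega$ to be isolated from the continuum.

Let $\mathcal L(z)$ be the operator of Eqs. (6) at $\lambda=i\omega+\delta z$, acting on $(Fa,F\phi)$ in $L^2$. By (5), $\mathcal L(z)=\mathcal L_0+\delta\mathcal P_\delta(z)$, where $\mathcal L_0$ is the self-adjoint GP operator at frequency $\omega$. The operator $\mathcal P_\delta$ is of first order, and its coefficients converge boundedly and locally uniformly to those of a limit $\mathcal P$. The calculation of Sec. II C gives

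$$(\mathcal P(z)Y_*,Y_*)=i(z-z_*)J .$$

We claim that $\|\mathcal L(z)^{-1}\|\lesssim1/\delta$ on any fixed circle around $z_*$ in the right half-plane. If not, there are $Y$ with $N=1$ and $\mathcal L(z)Y=o(\delta)$. They satisfy (9) up to $o(\delta)$. Thus $J\ge k^2/\omega-o(1)$ and $2\langle mj\rangle\ge J-o(1)$. Their weak limit is therefore a nonzero multiple of $Y_*$. Pairing $\mathcal L(z)Y$ with $Y_*$ and dividing by $\delta$ gives $z\to z_*$, a contradiction.

If the circle enclosed no eigenvalue, the maximum principle would extend the bound to $z_*$. However, $\mathcal P(z_*)Y_*$ is orthogonal to the kernel of $\mathcal L_0$, so it lies in the closure of its range. For any $\gamma>0$ we can thus choose $Y_1$ such that

$$\|\mathcal L(z_*)(Y_*+\delta Y_1)\|\le\delta\,[\gamma+o(1)].$$

This contradicts the bound when $\gamma$ is small. Since the circle is arbitrary, (36) follows.

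### C. Completion of the proof

Appendix C shows that $R_*>0$.

To see that $R_*$ is finite, take $\epsilon=\delta$ and the corresponding $\lambda_0$. By (S) and (36), core modes with $\omega<\lambda_0$ have $G\le\omega N$. All other core modes have $G/\omega N\le1/\lambda_0$, because $|G|\le N$.

By (2), a sequence violating (i) would have $\liminf\epsilon/\delta>R_*$, which contradicts (35). A sequence violating (ii) would have $\tau<R_*$, which contradicts (36).

Finally, Sec. IV A shows that growing modes with bounded $b/c$ accumulate only at core modes. These have finite $\omega>0$ and, by Appendix B, finite $k>0$. This proves (iii).

## V. CONCLUSION

The boundary of the three-dimensional instability satisfies $b/c\to C_*$ as $c\to\infty$, with $C_*$ given by (8). Below it the line is spectrally stable against all harmonics and all axial wavenumbers.

Equation (36) displays the mechanism. A mode is pumped where $F_0^2<1/2$ and is damped in proportion to its frequency.

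The long bending waves described by the inertial law of Refs. [3,4] do not set the boundary in this limit. By (iii), they and the planar spiral remain stable for any bounded $b/c$. This establishes, for large $c$, the numerical observation of Ref. [4] that the line loses stability before the planar spiral does, and at finite wavelength.

The theorem concerns the linear problem, and $c_0$ is not explicit. We have not evaluated $C_*$ numerically. We expect the supremum in (8) to be reached on the fundamental Kelvin branch, but we have not proved this. Moderate values of $c$ and the nonlinear saturation into helices are not covered.

## APPENDIX A: ESTIMATES FOR THE SPIRAL

Let $t=\ln r$, $x=rp$, $X=r(v+\delta p)=\tan\xi$ and $H=\rho w(1+X^2)$. The equality in (13) is then an identity. Equations (4) give

$$x_t=1+r^2(v^2-1+\rho)-x^2, \tag{A1}$$

$$X_t=\delta(1+X^2-k_0^2r^2)-\sigma x(2rv+\delta x), \tag{A2}$$

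$$(\rho X)_t=\delta\rho\,(1+r^2v^2+x^2-k_0^2r^2). \tag{A3}$$

**The core.** Since $\rho$ increases and $0<m<1$, we have $0\le v\le\delta r/2$. By (A1), $x\le2$ for $r\le4$. Sturm comparison with the Bessel function $J_1$, whose first zero is below $4$, gives $\rho(4)\gtrsim1$. Hence $F\asymp\min(r,1)$.

**Bounds for $X$.** By (A2), $\xi_t\le\delta$. So $X\lesssim\delta(1+\ln r)$ for $1\le r\le e^{1/\delta}$.

By (A3), $V=\delta\rho X$ obeys $V_t\ge V^2/2-\kappa^2r^2$. It would blow up if $V>8(1+\kappa r)$ at some point. Therefore $\delta X\lesssim1+\kappa r$ for $r\ge1$.

If $1+X^2\le k_0^2r^2$ at some point, (A2) makes $X$ nonincreasing from there on. This contradicts $v\to k_0$. So $1+X^2>k_0^2r^2$ everywhere.

These bounds give $v\lesssim\delta$, $v+|\eta_0|\lesssim g$ and $k_0\lesssim g$.

**The amplitude.** Let $\vartheta=\sup v^2$ and $F_\vartheta(r)=\sqrt{1-\vartheta}\,F_0(\sqrt{1-\vartheta}\,r)$. The ratio $f=F_\vartheta/F$ satisfies

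$$\frac{(r\rho f')'}{r\rho}=f\,[\vartheta-v^2+\rho(f^2-1)],\qquad f(\infty)\le1 .$$

By the maximum principle, $f\le1$. In the same way $F\le F_0$. This completes the proof of (5).

Since $m$ decreases, (4) gives $\delta m\lesssim v/r$ for $r\ge1$. Hence $m\lesssim\min(g^2,1/r)$, and $|F''+F'/r|\lesssim g^2$. Together with $F(r+1)-F(r)\lesssim m(r)$, this yields $p+|p'|\lesssim g^2$. The rest of (12) follows from (4).

**The weight.** From (A2),

$$(\ln H)_t=O(x)-\frac{2\delta k_0^2r^2X}{1+X^2},\qquad \xi_t=\delta-\frac{\delta k_0^2r^2+O(xX)}{1+X^2}.$$

Here $\int_{\ln r}^\infty x\,dt\lesssim m(r)$. The last term of the first formula has modulus at most $2\kappa r$, and its modulus is comparable to $\kappa r$ when $\kappa r\ge1$. Also $H\to F_0^2$ locally. This proves the statements about $H$.

In the second formula, the term with $k_0^2$ is at most $\delta\min(1,k_0^2r^2)$. Over $1\le r\le1/\kappa$ it integrates to $O(\delta\ln\delta^{-1})$. The term with $x$ integrates to $o(1)$, because $X\to0$ locally. Thus $\xi=\delta\ln r+o(1)$.

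Integration of (A2) up to $1/\kappa$ gives $\int(1+X^2)dt\lesssim\delta^{-2}$, which is the first bound in (14). The second follows from $w\gtrsim\delta^2$ on $r\le1/\kappa$. The third follows from $v\gtrsim k_0$ and $p\lesssim k_0^2$ on $r\ge1/\kappa$.

## APPENDIX B: CORE MODES ARE SIMPLE

Let $(r_n,\infty)$ be the interval on which $\omega+2n/r^2>0$. There, system (7) for $(a,-\beta)$ has positive coefficients. Integrating inward from a point that tends to infinity, we obtain a nonzero solution $Y_\dagger$ with $a$ and $-\beta$ nonnegative and nonincreasing on this interval (cf. [18]). It decays exponentially, because $f=a-\beta$ satisfies $(r\rho f')'\ge\omega r\rho f/2$ at large $r$.

This solution is not regular. If it were, we would have $Q+k^2N=2\omega\langle a\beta\rangle$.

- For $n\ge0$, $a\beta\le0$ everywhere. This forces $a\beta\equiv0$.
- For $n<0$, the positive part $(a\beta)_+$ is supported where $\omega\le2|n|/r^2$. Nonnegativity of $Q$ for the pair $(|a|,|\beta|)$ and harmonic $|n|$ gives $Q\ge8|n|\langle r^{-2}(a\beta)_+\rangle\ge4\omega\langle(a\beta)_+\rangle$. Again $a\beta\equiv0$.

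In both cases (7) then gives $Y_\dagger=0$, a contradiction.

The conserved Wronskian of (7) vanishes on pairs of solutions that are $H^1$ at infinity. These solutions therefore form a space of dimension at most two. Two independent modes would span this space and make $Y_\dagger$ regular. Hence core modes are simple.

For $k=0$, the far field has one oscillatory and one exponential pair of solutions. After removal of the factor $(r\rho)^{-1/2}$, the corrections to the coefficients are $O(r^{-2})$. By Levinson's theorem [18], $Y_\dagger$ is the only square-integrable solution at infinity, up to a factor. So no core mode has $k=0$.

## APPENDIX C: LONG KELVIN WAVES ARE PUMPED

Here $\epsilon=\delta=\kappa=0$, $n=1$ and $k\to0$. We show that $G>0$ for the Kelvin mode.

**The mode.** Let $\omega$ be the infimum of $(Q+k^2N)/J$ over $J>0$. Clearly $\omega\ge k^2$. The trial function $\chi_{1/k}Y_0$ gives $\omega\lesssim k^2\ln(1/k)$. This lies below the continuum edge $k\sqrt{k^2+2}$, so the infimum is attained at a real solution $(a,\beta)$ of (7).

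From $k^2N\le\omega J\lesssim\omega[Y]\sqrt N$ we get $N\lesssim[Y]^2\ln^2k$. So (20) holds, and steps 1–3 of Sec. III C apply, as do (30)–(32).

After multiplying $Y$ by a factor $1+O(\omega)$, we obtain

$$\omega\sim k^2\Lambda,\qquad [Z]\lesssim\sqrt\omega,\qquad K\lesssim\omega .$$

Locally,

$$a_Z=o(\omega),\qquad \zeta=r\beta=1-\omega r^2/2+o(\omega).$$

Also $|\zeta|\lesssim1$ for $1\le r\le R$.

Testing (7) with $e^{kr}Y$ and using $\omega\ll k$ gives $\|e^{kr/2}Y\|\lesssim1/k$. Thus $Y$ is exponentially small beyond $r=k^{-2}$. By Cauchy-Schwarz it follows that

$$\int\rho|a_Z|\,dr\lesssim\omega^{1/3},\qquad J=1+O(\omega^{1/3}),\qquad N\lesssim\Lambda,\qquad \int\rho|\zeta|\,\frac{dr}{r}\lesssim\Lambda .$$

Put $N_1=\langle\beta/r\rangle$, $N_2=\langle\beta^2\rangle$ and $n_a=\langle p^2\rangle$. Pairing (7) with $Y_0$ gives the first relation below. The inequality $k^2N\le\omega J$ then gives the second:

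$$\omega/k^2=N_1+n_a+o(1),\qquad N_2\le N_1+o(1). \tag{C1}$$

**The gain.** Cross-multiplying Eqs. (7) gives $\langle\rho a\beta\rangle=\langle(\omega/2+r^{-2})(\beta^2-a^2)\rangle$. Hence

$$\frac G2=\big\langle ma\beta-r^{-2}(\beta^2-a^2)\big\rangle-\frac\omega2\langle\beta^2-a^2\rangle. \tag{C2}$$

For $Y_0$ the first bracket equals $\int(1-2\rho)FF'dr=0$. We subtract this value and expand in $Z$, letting first $k\to0$ and then $r_1\to\infty$.

The tails of the linear terms with rapidly decaying coefficients are controlled by $K$. The quadratic terms containing $a_Z$ are $o(\omega)$, since $\|d_Z/r\|\lesssim K^{2/3}[Z]^{1/3}$.

The term $ma\beta$ therefore contributes

$$-\frac\omega2\langle mpr\rangle=-\frac\omega4\int m^2r\,dr=-\frac\omega4 .$$

The term with $r^{-2}$ contributes $\omega L_1$ from $r<r_1$, where $L_1=\int_0^{r_1}\rho\,dr/r$. From $r>r_1$ it contributes

$$-\int_{r_1}^\infty\frac{\zeta^2-1}{r^3}dr=\frac\omega2-\int_{r_1}^\infty\frac{\zeta\zeta'}{r^2}dr .$$

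These three statements hold up to $o(\omega)$.

Now $y=-\rho\zeta'/r$. Integrating (25) from infinity and using (26),

$$y=S+O(\omega r^{-1/4}+\omega^{4/3}),\qquad S(r)=k^2\int_r^\infty\rho\zeta\,\frac{dr}{r}=O(\omega).$$

The remainders contribute $o(\omega)$, by the bounds on $\zeta$ above. Thus

$$-\int_{r_1}^\infty\frac{\zeta\zeta'}{r^2}dr=\int_{r_1}^\infty\rho\zeta S\,\frac{dr}{r}+o(\omega)=\frac{S(r_1)^2}{2k^2}+o(\omega).$$

By (C1), $S(r_1)=\omega-k^2[n_a+L_1+o(1)]$. Therefore

$$\frac{S(r_1)^2}{2k^2}=\frac\omega2(N_1+n_a)-\omega(n_a+L_1)+o(\omega).$$

The last term of (C2) is $-\omega(N_2-n_a)/2+o(\omega)$. On adding all contributions, $L_1$ and $n_a$ cancel, and (C1) gives

$$G=\omega\,[\tfrac12+N_1-N_2+o(1)]\ge\omega\,[\tfrac12-o(1)]>0 .$$

Hence $R_*>0$.

## REFERENCES

[1] I. S. Aranson and L. Kramer, Rev. Mod. Phys. **74**, 99 (2002).

[2] M. Gabbay, E. Ott and P. N. Guzdar, Phys. Rev. Lett. **78**, 2012 (1997).

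[3] I. S. Aranson and A. R. Bishop, Phys. Rev. Lett. **79**, 4174 (1997).

[4] I. S. Aranson, A. R. Bishop and L. Kramer, Phys. Rev. E **57**, 5276 (1998).

[5] I. Aranson, L. Kramer and A. Weber, Phys. Rev. Lett. **72**, 2316 (1994).

[6] K. Nam, E. Ott, P. N. Guzdar and M. Gabbay, Phys. Rev. E **58**, 2580 (1998).

[7] G. Rousseau, H. Chaté and R. Kapral, Phys. Rev. Lett. **80**, 5671 (1998); Chaos **18**, 026103 (2008).

[8] N. Kopell and L. N. Howard, Adv. Appl. Math. **2**, 417 (1981).

[9] M. Aguareles, I. Baldomá and T. M-Seara, arXiv:2306.02191.

[10] B. Sandstede and A. Scheel, arXiv:2002.10352.

[11] P. Mironescu, J. Funct. Anal. **130**, 334 (1995); M. del Pino, P. Felmer and M. Kowalczyk, Int. Math. Res. Not. **2004**, 1511.

[12] C. Collot, P. Germain and E. Pacherie, arXiv:2503.02953; J. Lührmann, W. Schlag and S. Shahshahani, arXiv:2503.07345.

[13] L. P. Pitaevskii, Sov. Phys. JETP **13**, 451 (1961); P. H. Roberts, Proc. R. Soc. A **459**, 331 (2003).

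[14] E. Papoutsis, N. Apfel and N. Navon, arXiv:2603.05505.

[15] R. S. MacKay, Phys. Lett. A **155**, 266 (1991).

[16] P. S. Hagan, SIAM J. Appl. Math. **42**, 762 (1982); M. Aguareles, S. J. Chapman and T. Witelski, arXiv:0901.1970.

[17] R.-M. Hervé and M. Hervé, Ann. Inst. H. Poincaré C **11**, 427 (1994); H. Brezis, F. Merle and T. Rivière, Arch. Rational Mech. Anal. **126**, 35 (1994).

[18] P. Hartman, *Ordinary Differential Equations* (Wiley, New York, 1964), Chaps. X and XIV.
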